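\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\SOP}[1]{\mathrm{SOP}_{#1}}
\newcommand{\NSOP}[1]{\mathrm{NSOP}_{#1}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\MM}{\mathbb{M}}

\title{Amalgamation of invariant types in $\mathrm{NSOP}_{3}$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mutchnik's theorem that internally $\NSOP1$ types in $\NSOP3$ theories are co-$\NSOP1$. We show directly that $\SOP1$ implies $\SOP3$, so that no hypothesis on the type is needed. This implication was previously obtained by composing Mutchnik's theorem $\SOP1=\SOP2$ with Chernikov's theorem $\SOP2=\SOP3$. Our argument uses neither of these, and requires only coheirs, compactness and Ramsey's theorem. We also deduce Mutchnik's two independence theorems for $\NSOP3$ theories.
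\end{abstract}
\maketitle

\section{Introduction}

Dividing lines beyond simplicity have largely been studied through notions of independence. Shelah introduced the properties $\SOP{n}$, $n\geq 3$, in \cite{She96}. D\v{z}amonja and Shelah, in \cite{DS04}, added $\SOP1$ and $\SOP2$, showed that $\SOP3\Rightarrow\SOP2\Rightarrow\SOP1$, and asked whether these implications reverse. Kaplan and Ramsey, in \cite{KR20}, building on work of Chernikov and Ramsey in \cite{CR16}, developed \emph{Kim-independence} in $\NSOP1$ theories. Mutchnik, in \cite{Mut23}, carried parts of that theory into $\NSOP3$ theories. His first main result, an analogue of Chernikov's theorem on simple types in $\mathrm{NTP}_2$ theories (\cite{Che14}), is the following.

\begin{theorem}[\cite{Mut23}, Theorem 1.1]\label{main}
In an $\NSOP3$ theory, every internally $\NSOP1$ partial type is co-$\NSOP1$.
\end{theorem}

We know of two earlier proofs. The one in \cite{Mut23} passes to the structure induced on the type, and there applies Kim's lemma, symmetry and the independence theorem from \cite{KR20}. The other goes through the recent answer to the questions of D\v{z}amonja and Shelah. Mutchnik, in \cite{Mut26}, shows that $\SOP1$ implies $\SOP2$, by constructing \emph{canonical coheirs} with a version of the broom lemma of \cite{CK12} and then proving Kim's lemma, symmetry and a weak independence theorem for them. Chernikov, in \cite{Che26}, shows that $\SOP2$ implies $\SOP3$, using the treetop indiscernibles of \cite{KRS24}. Together these give a statement of which Theorem \ref{main} is a special case:

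\begin{theorem}\label{collapse}
Every $\NSOP3$ theory is $\NSOP1$.
\end{theorem}

The purpose of this paper is to prove Theorem \ref{collapse}, and with it Theorem \ref{main}, from the definitions. The proof needs no theory of independence and no indiscernible trees, and it relies on none of the results just mentioned. It therefore also reproves the main theorems of \cite{Mut26} and \cite{Che26}.

The paper is organized as follows. Section 2 contains the definitions and the one consequence of $\NSOP3$ that we use, a criterion for amalgamating three types into a triangle.

In Section 3 we obtain, from an $\SOP1$ formula, two coheirs $p$ and $q$ of the same type that treat the formula in opposite ways. We then find a third coheir $h$ that \emph{absorbs} both: over any set, $h$ is realized by all the terms of some Morley sequence in $p$, and likewise for $q$.

In Section 4 we show that in an $\NSOP3$ theory, an invariant type can be amalgamated with any type that absorbs it. Amalgamating $p$ with $h$ shows that the formula is consistent along Morley sequences in $h$. Amalgamating $q$ with $h$ then gives a contradiction.

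In Section 5 we deduce the other two main theorems of \cite{Mut23}. Only this section quotes the theory of Kim-independence.

Several ingredients are borrowed. Lemma \ref{triangle} is an argument of Evans and Wong (\cite{EW09}, Theorem 2.8), also used in Section 4 of \cite{Mut23}; compare \cite{She96}, Claim 2.19. Lemma \ref{two} is a countable version of arguments from \cite{CR16} and \cite{KR20} (Proposition 3.14), and a similar pair of coheirs begins the proof in \cite{Mut23}. Our type $h$ plays the part of the canonical coheirs of \cite{Mut26}, and the device of building coheirs from ultrafilters of somewhere dense subsets of a tree is Hanson's (\cite{Han23}). The final configuration is that of Conant (\cite{Con17}, Theorem 7.17), as in \cite{Mut23} and \cite{Mut26}. Applying $\NSOP3$ once to realize a type, and again to the realizations, is also the pattern of \cite{Che26}. What we believe to be new is Lemma \ref{common}, and the fact that absorption alone suffices for amalgamation (Lemmas \ref{amalg} and \ref{zigzag}).

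\section{Preliminaries}

We work in a monster model $\MM$ of a complete theory $T$. Models $M$, sets and tuples are small, and tuples may be infinite. We write $a_{<n}$ for $(a_i)_{i<n}$, and similarly $a_{\geq n}$ and $a_{>n}$.

\medskip
\noindent\textbf{Invariant types}

A global type $p$ is \emph{$M$-invariant} if it is fixed by $\mathrm{Aut}(\MM/M)$. In that case, for $c\models p|_{Ma}$, the type $\tp(ca/M)$ depends only on $p$ and $\tp(a/M)$. A \emph{coheir} over $M$ is a global type finitely satisfiable in $M$. Coheirs are $M$-invariant, and every type over $M$ extends to one.

A finite or infinite sequence $(a_n)$ is a \emph{Morley sequence in $p$} (over $M$) if $a_n\models p|_{Ma_{<n}}$ for all $n$. Such a sequence is $M$-indiscernible, and its type over $M$ depends only on $p$ and its length. For $k\leq\omega$, we write $p^{(k)}$ for the $M$-invariant type whose restriction to each $A\supseteq M$ is realized by the sequences $(a_n)_{n<k}$ with $a_n\models p|_{Aa_{<n}}$.

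\medskip
\noindent\textbf{Classification theory}

\begin{definition}\label{sop}
(1) A formula $\varphi(x,y)$ has $\SOP1$ if there are tuples $(b_\eta)_{\eta\in 2^{<\omega}}$ such that $\{\varphi(x,b_{\sigma|n}):n<\omega\}$ is consistent for every $\sigma\in2^\omega$, while $\varphi(x,b_{\eta^\frown1})\wedge\varphi(x,b_\nu)$ is inconsistent whenever $\eta^\frown0\unlhd\nu$.

(2) A formula $\Phi(u,u')$ has $\SOP3$ if there are tuples $(d_i)_{i<\omega}$ with $\models\Phi(d_i,d_j)$ for all $i<j$, while $\Phi(u_0,u_1)\wedge\Phi(u_1,u_2)\wedge\Phi(u_2,u_0)$ is inconsistent.

The theory $T$ is $\NSOP1$, respectively $\NSOP3$, if no formula has the corresponding property.
\end{definition}

Allowing parameters in the formulas changes neither notion. In (1), append the parameters to each $b_\eta$. In (2), replace $\Phi(u,u',m)$ by the formula in $(u,w)$ and $(u',w')$ saying that $w=w'$, that $\Phi(u,u',w)$ holds, and that $\Phi(\cdot,\cdot,w)$ has no $3$-cycle.

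\begin{definition}[\cite{Mut23}, Section 3]
A partial type $\pi$ over $M$ is \emph{co-$\NSOP1$} if no $L(M)$-formula has $\SOP1$ witnessed by tuples $b_\eta$ of realizations of $\pi$. It is \emph{internally $\NSOP1$} if the structure on $\pi(\MM)$ given by the traces of the $M$-definable relations has an $\NSOP1$ theory.
\end{definition}

All our uses of $\NSOP3$ go through the next lemma.

\begin{lemma}\label{triangle}
Let $T$ be $\NSOP3$, and let $R(x,y)$, $S(y,z)$, $U(z,x)$ be partial types over $M$. Suppose there are triples $(a_i,b_i,c_i)_{i<\omega}$ such that
\[
\models R(a_i,b_j),\qquad \models S(b_i,c_j),\qquad \models U(c_i,a_j)\qquad\text{for all }i<j.
\]
Then $R(x,y)\cup S(y,z)\cup U(z,x)$ is consistent.
\end{lemma}

\begin{proof}
By compactness we may assume that $R$, $S$, $U$ are formulas. The formula
\[
\Phi(xyz,x'y'z'):=R(x,y')\wedge S(y,z')\wedge U(z,x')
\]
holds of the $i$th and $j$th triples whenever $i<j$, so it has a $3$-cycle $d_0,d_1,d_2$. Take $x$ from $d_0$, $y$ from $d_1$ and $z$ from $d_2$.
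\end{proof}

\section{Coheirs associated with an $\SOP1$ formula}

Nothing in this section uses $\NSOP3$. Given $\varphi(x,y)$, we write $y\perp y'$ for the formula $\neg\exists x(\varphi(x,y)\wedge\varphi(x,y'))$.

\begin{lemma}\label{two}
Suppose the language is countable and $\varphi(x,y)$ has $\SOP1$. Then there are a model $M$ and coheirs $p(y)$, $q(y)$ over $M$, with $p|_M=q|_M$, such that:
\begin{enumerate}
\item $\varphi(e,y)\in p$ for some $e$;
\item $(y\perp a)\in q$ for every $a\models p|_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a countable model containing a witness $(b_\eta)$ to $\SOP1$, and list the $L(M)$-formulas in $y$ as $\theta_0,\theta_1,\ldots$. Put $\eta_0=\emptyset$. Given $\eta_n$, the pigeonhole principle gives $i<j$ such that
\[
v_n:=b_{\eta_n{}^\frown0^i{}^\frown1}\quad\text{and}\quad u_n:=b_{\eta_n{}^\frown0^j{}^\frown1}
\]
agree on $\theta_0,\ldots,\theta_n$. Put $\eta_{n+1}=\eta_n{}^\frown0^j{}^\frown1$. Let $p$ and $q$ be the limits of $\tp(u_n/\MM)$ and $\tp(v_n/\MM)$ along a nonprincipal ultrafilter on $\omega$. They are coheirs over $M$ with the same restriction to $M$.

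The $u_n$ lie on one branch, so some $e$ satisfies every $\varphi(x,u_n)$. This gives (1). For $m\geq n$ we have $v_n\perp u_m$, so $(v_n\perp y)\in p|_M$. Thus any $a\models p|_M$ satisfies $v_n\perp a$ for all $n$, which gives (2).
\end{proof}

\begin{definition}
Let $p(y)$ and $h(y)$ be $M$-invariant types. We say that $h$ \emph{absorbs} $p$ if, for every set $A$, there is an infinite Morley sequence in $p$ over $M$ all of whose terms realize $h|_{MA}$.
\end{definition}

Note that the sequence is only required to be Morley over $M$, and that absorption implies $h|_M=p|_M$.

\begin{lemma}\label{common}
If $p_0$ and $p_1$ are $M$-invariant types with $p_0|_M=p_1|_M$, then some coheir $h$ over $M$ absorbs both.
\end{lemma}

\begin{proof}
For $i\in\{0,1\}$, call $\eta_0,\ldots,\eta_k\in2^{<\omega}$ an \emph{$i$-chain} if $\eta_l{}^\frown i\unlhd\eta_{l+1}$ for all $l<k$. We first find a tree $C=(c_\eta)_{\eta\in2^{<\omega}}$ such that
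\begin{equation}\tag{$*$}
c_{\eta_k},\ldots,c_{\eta_0}\text{ is a Morley sequence in }p_i\text{ for each $i$-chain }\eta_0,\ldots,\eta_k.
\end{equation}
This condition is type-definable over $M$, so it is enough to find such trees of every finite height. Fix $c\models p_0|_M$, which by itself is a tree of height $0$. Given a tree $D$ of height $n$, choose for each $i$ a copy $D^i\equiv_M D$ with $c\models p_i|_{MD^i}$. This is possible because $c\models p_i|_M$. The tree with root $c$ and with $D^i$ placed at $\langle i\rangle$ has height $n+1$ and satisfies $(*)$.

Call $X\subseteq2^{<\omega}$ \emph{somewhere dense} if there is a node $\nu$ such that every extension of $\nu$ has an extension in $X$. The remaining sets form a proper ideal, so there is an ultrafilter $\mathcal V$ on $2^{<\omega}$ all of whose members are somewhere dense. A somewhere dense set contains arbitrarily long $0$-chains and $1$-chains: choose $\eta_0\in X$ extending $\nu$, and then $\eta_{l+1}\in X$ extending $\eta_l{}^\frown i$.

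Let $H((y_\eta)_\eta)$ be a coheir over $M$ extending $\tp(C/M)$, and put
\[
h(y)=\{\theta(y)\in L(\MM):\{\eta:\theta(y_\eta)\in H\}\in\mathcal V\}.
\]
This is a coheir over $M$. Given $A$, let $(c'_\eta)$ realize $H|_{MA}$; this tree also satisfies $(*)$. For each $\theta\in h|_{MA}$, the set $\{\eta:{\models\theta(c'_\eta)}\}$ belongs to $\mathcal V$. So for each $i$ there are arbitrarily long Morley sequences in $p_i$ all of whose terms satisfy $\theta$. By compactness, $h$ absorbs $p_i$.
\end{proof}

\section{Amalgamation in $\NSOP3$ theories}

In the next two lemmas, $T$ is $\NSOP3$, and $p$ and $h$ are any $M$-invariant types such that $h$ absorbs $p$.

\begin{lemma}\label{amalg}
If $\tp(a/Mb)$ extends to an $M$-invariant type $r$, then $p|_{Ma}\cup h|_{Mb}$ is consistent.
\end{lemma}

\begin{proof}
Choose $b_j$, $a_j$, $c_j$ by induction on $j<\omega$ so that
\begin{enumerate}
\item $b_j\equiv_M b$, and $c_i\models h|_{Mb_j}$ for all $i<j$;
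\item $a_j\models r|_{Mb_{<j}}$;
\item $c_j\models p|_{Ma_{<j}c_{<j}}$.
\end{enumerate}
To find $b_j$, note that $c_{<j}$ is a Morley sequence in $p$. By absorption it has a conjugate over $M$ whose terms all realize $h|_{Mb}$. Move that conjugate to $c_{<j}$ by an automorphism over $M$, and let $b_j$ be the image of $b$.

For $i<j$ we now have
\[
b_ia_j\equiv_M ba,\qquad c_j\models p|_{Ma_i},\qquad c_i\models h|_{Mb_j}.
\]
By invariance, each of these three conditions determines a type over $M$ that does not depend on $i<j$. Lemma \ref{triangle}, applied to $(b_i,a_i,c_i)_{i<\omega}$, gives $b'a'\equiv_M ba$ and $c\models p|_{Ma'}\cup h|_{Mb'}$. An automorphism over $M$ taking $b'a'$ to $ba$ finishes the proof.
\end{proof}

\begin{lemma}\label{zigzag}
Let $(a_n)_{n<\omega}$ be a Morley sequence in an $M$-invariant type $r$. Then there is a sequence $(c_n)_{n<\omega}$ with
\[
c_n\models p|_{Ma_{\geq n}}\cup h|_{Ma_{<n}c_{<n}}\qquad\text{for all }n.
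\]
\end{lemma}

\begin{proof}
The inductive step is the following.

\begin{claim}
If $I$ is an infinite Morley sequence in $r$ that is indiscernible over $Mb$, then there is $c\models p|_{MI}\cup h|_{Mb}$ such that $I$ is indiscernible over $Mbc$.
\end{claim}

\begin{proof}
We first show that $p|_{MI}\cup h|_{Mb}$ is consistent. By compactness it suffices to realize $p|_{Md}\cup h|_{Mb}$, where $d$ consists of the first $k$ terms of $I$. The consecutive blocks of $I$ of length $k$ form a Morley sequence in $s:=r^{(k)}$, and each block realizes $\tp(d/Mb)$. Choose $b_j$, $d_j$ by induction on $j<\omega$ so that
\begin{enumerate}
\item $b_j\equiv_M b$, and $d_ib_j\equiv_M db$ for all $i<j$;
\item $d_j\models s|_{Mb_{<j}d_{<j}}$.
\end{enumerate}
Here $b_j$ exists because $d_{<j}$ is conjugate over $M$ to the first $j$ blocks of $I$. For each $m$, the sequence $d_{>m}$ realizes $s^{(\omega)}|_{Mb_{<m}}$, so Lemma \ref{amalg} gives $f_m\models p|_{Md_{>m}}\cup h|_{Mb_{<m}}$. Thus for $i<j$,
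\[
d_ib_j\equiv_M db,\qquad f_j\models h|_{Mb_i},\qquad f_i\models p|_{Md_j}.
\]
Lemma \ref{triangle} applied to $(d_i,b_i,f_i)_{i<\omega}$, followed by an automorphism as before, gives a realization of $p|_{Md}\cup h|_{Mb}$.

Now let $c\models p|_{MI}\cup h|_{Mb}$. Then $I$ is indiscernible over $Mb$ by assumption, and over $Mc$ by invariance of $p$. By Ramsey's theorem and compactness, there is an $Mbc$-indiscernible sequence $I'$ with $I'\equiv_{Mb}I$ and $I'\equiv_{Mc}I$. The image of $c$ under an automorphism over $Mb$ taking $I'$ to $I$ is as required.
\end{proof}

We choose the $c_n$ by induction, keeping $a_{\geq n}$ indiscernible over $Ma_{<n}c_{<n}$; this holds for $n=0$. The claim, with $I=a_{\geq n}$ and $b=a_{<n}c_{<n}$, gives $c_n$ of the required type such that $a_{\geq n}$ is indiscernible over $Ma_{<n}c_{\leq n}$. Then $a_{>n}$ is indiscernible over $Ma_{\leq n}c_{\leq n}$, and the induction continues.
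\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{collapse}]
Suppose that $T$ is $\NSOP3$ and $\varphi(x,y)$ has $\SOP1$. Reducts of $\NSOP3$ theories are $\NSOP3$, so we may assume that the language is countable. Take $M$, $p$, $q$, $e$ from Lemma \ref{two}, and by Lemma \ref{common} let $h$ absorb both $p$ and $q$.

First apply Lemma \ref{zigzag} to $p$, $h$ and a Morley sequence $(e_n)$ in a coheir extending $\tp(e/M)$. We obtain a Morley sequence $(b_n)$ in $h$ with $b_n\models p|_{Me_{\geq n}}$. By invariance $\varphi(e_m,y)\in p$ for every $m$, so $\models\varphi(e_m,b_n)$ whenever $n\leq m$. Hence $\{\varphi(x,b_n):n<\omega\}$ is consistent, and the same then holds along every Morley sequence in $h$.

Next apply Lemma \ref{zigzag} to $q$, $h$ and a Morley sequence $(a_n)$ in $h$. We obtain
\[
c_n\models q|_{Ma_{\geq n}}\cup h|_{Ma_{<n}c_{<n}}.
\]
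Each $a_j$ realizes $h|_M=p|_M$, so $c_i\perp a_j$ for $i<j$ by Lemma \ref{two}(2). For each $m$, the sequence
\[
a_0,\ldots,a_{m-1},c_m,c_{m+1},\ldots
\]
is a Morley sequence in $h$, so some $f_m$ satisfies the instances of $\varphi$ at all its terms. Thus for $i<j$,
\[
\models\varphi(f_j,a_i),\qquad\models\varphi(f_i,c_j),\qquad\models c_i\perp a_j.
\]
Lemma \ref{triangle}, applied to $(a_i,f_i,c_i)_{i<\omega}$, gives $a$, $f$, $c$ with $\models\varphi(f,a)\wedge\varphi(f,c)$ and $c\perp a$. This contradicts the definition of $\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If a partial type over $M$ is not co-$\NSOP1$, then some $L(M)$-formula has $\SOP1$. By Theorem \ref{collapse}, this cannot happen in an $\NSOP3$ theory.
\end{proof}

\begin{example}
Theorem \ref{main} fails for $\NSOP4$ theories (\cite{Mut23}, Section 3), and our argument already breaks down there at Lemma \ref{triangle}. Consider the graph whose edges are $a_ib_j$, $b_ic_j$ and $c_ia_j$ for $i<j<\omega$. A triangle $a_ib_jc_k$ would require $i<j<k<i$, so this graph embeds in the generic triangle-free graph, whose theory is $\NSOP4$ (\cite{Con17}). The lemma fails in that theory when $R$, $S$ and $U$ are all the edge relation.
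\end{example}

\section{Independence theorems in $\NSOP3$ theories}

A formula $\varphi(x,b)$ \emph{Kim-divides} over $M$ if its instances are inconsistent along some Morley sequence in an $M$-invariant extension of $\tp(b/M)$. It \emph{Conant-divides} over $M$ if they are inconsistent along every such sequence. We write $a\ind^K_M b$ if no formula in $\tp(a/Mb)$ implies a finite disjunction of formulas that Kim-divide over $M$, and define $a\ind^{K^*}_M b$ in the same way from Conant-dividing.

\begin{fact}\label{kim}
Let $T$ be $\NSOP1$.
\begin{enumerate}
\item \emph{(\cite{KR20}, Theorems 3.16 and 5.16.)} Kim-dividing and Conant-dividing over $M$ coincide, so that $\ind^K=\ind^{K^*}$. This relation is symmetric.
\item \emph{(\cite{KR20}, Theorem 6.5; \cite{KR18}, Theorem 2.13.)} Suppose that $c_0\equiv_M c_1$, $c_0\ind^K_M a$, $c_1\ind^K_M b$ and $a\ind^K_M b$. Then there is $c\models\tp(c_0/Ma)\cup\tp(c_1/Mb)$ with $c\ind^K_M ab$, $a\ind^K_M bc$ and $b\ind^K_M ac$.
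\end{enumerate}
\end{fact}

The first corollary is Theorem 1.2 of \cite{Mut23}, without the assumption that the tuples come from internally $\NSOP1$ types.

\begin{corollary}
Let $T$ be $\NSOP3$, and suppose that $a_1\equiv_M a_1'$, $a_1\ind^{K^*}_M a_2$, $a_1'\ind^{K^*}_M a_3$ and $a_2\ind^{K^*}_M a_3$. Then some $a_1''\models\tp(a_1/Ma_2)\cup\tp(a_1'/Ma_3)$ satisfies
\[
a_2a_3\ind^{K^*}_M a_1'',\qquad a_2a_1''\ind^{K^*}_M a_3,\qquad a_3a_1''\ind^{K^*}_M a_2.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{collapse}, $T$ is $\NSOP1$. Apply Fact \ref{kim}(2), using Fact \ref{kim}(1) to identify the two relations and to exchange sides.
\end{proof}

The second contains Theorem 1.3 of \cite{Mut23}, where it is also assumed that $\ind^{K^*}$ is symmetric, that $p$ and $q$ are coheirs, and that $p^{(\omega)}|_M=q^{(\omega)}|_M$.

\begin{corollary}
Let $T$ be $\NSOP3$, let $p$ and $q$ be $M$-invariant types with $p|_M=q|_M$, and suppose that $a\ind^K_M b$. Then some $c\models p|_{Ma}\cup q|_{Mb}$ satisfies $c\ind^{K^*}_M ab$.
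\end{corollary}

\begin{proof}
Let $c_0\models p|_{Ma}$ and $c_1\models q|_{Mb}$, so that $c_0\equiv_M c_1$. A global $M$-invariant type contains no formula that Kim-divides over $M$, so $c_0\ind^K_M a$ and $c_1\ind^K_M b$. Now apply Theorem \ref{collapse} and Fact \ref{kim}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Che14} A. Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic 165 (2014), 695--723.

\bibitem{Che26} A. Chernikov, \emph{$\SOP2=\SOP3$}, preprint, arXiv:2608.13291 (2026).

\bibitem{CK12} A. Chernikov and I. Kaplan, \emph{Forking and dividing in $\mathrm{NTP}_2$ theories}, J. Symb. Log. 77 (2012), 1--20.

\bibitem{CR16} A. Chernikov and N. Ramsey, \emph{On model-theoretic tree properties}, J. Math. Log. 16 (2016), 1650009.

\bibitem{Con17} G. Conant, \emph{An axiomatic approach to free amalgamation}, J. Symb. Log. 82 (2017), 648--671.

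\bibitem{DS04} M. D\v{z}amonja and S. Shelah, \emph{On $\lhd^*$-maximality}, Ann. Pure Appl. Logic 125 (2004), 119--158.

\bibitem{EW09} D. M. Evans and M. W. H. Wong, \emph{Some remarks on generic structures}, J. Symb. Log. 74 (2009), 1143--1154.

\bibitem{Han23} J. E. Hanson, \emph{Bi-invariant types, reliably invariant types, and the comb tree property}, arXiv:2306.08239 (2023).

\bibitem{KR20} I. Kaplan and N. Ramsey, \emph{On Kim-independence}, J. Eur. Math. Soc. 22 (2020), 1423--1474.

\bibitem{KRS24} I. Kaplan, N. Ramsey and P. Simon, \emph{Generic stability independence and treeless theories}, Forum Math. Sigma 12 (2024).

\bibitem{KR18} A. Kruckman and N. Ramsey, \emph{Generic expansion and Skolemization in $\NSOP1$ theories}, Ann. Pure Appl. Logic 169 (2018), 755--774.

\bibitem{Mut23} S. Mutchnik, \emph{Properties of independence in $\NSOP3$ theories}, arXiv:2305.09908 (2023).

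\bibitem{Mut26} S. Mutchnik, \emph{On $\NSOP2$ theories}, J. Eur. Math. Soc. 28 (2026), 3475--3498.

\bibitem{She96} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic 80 (1996), 229--255.

\end{thebibliography}

\end{document}
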